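# An elementary proof that every perfect set has a Dirichlet complement

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eliaš strengthened the Erdős–Kunen–Mauldin theorem by showing that for every perfect set $P\subseteq\mathbb R$ there is a Dirichlet set $D$ with $P+D=\mathbb R$. His proof rests on Kronecker's simultaneous approximation theorem. We give a short proof that uses only the triangle inequality and the completeness of $\mathbb R$. As supplements, we strengthen his application to permitted sets, and we give a counterexample to the statement on analytic subgroups through which his preprint derives that application.

## 1. Introduction

Write $\|x\|$ for the distance from $x$ to the nearest integer. A set $D\subseteq\mathbb R$ is a *Dirichlet set* if there are positive integers $n_0<n_1<\cdots$ such that $\|n_kx\|\le 2^{-k}$ for all $x\in D$ and all $k$. A *perfect set* is a nonempty closed set without isolated points.

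**Theorem A** (Eliaš [4, Theorem 2.1]). *For every perfect set $P\subseteq\mathbb R$ there is a Dirichlet set $D$ such that $P+D=\mathbb R$.*

### Previous work

Erdős, Kunen and Mauldin [6] proved this with a perfect null set in place of a Dirichlet set, using a variant of a theorem of Lorentz. Theorem A is from Eliaš's preprint [4], whose journal version is [5]. All numbering and comparisons below refer to [4]; I have not compared it with the journal text. Laczkovich [10] recently proved a related theorem on closed null summands. It assumes positive upper density, so it does not cover general perfect sets.

The simplest earlier proof of Theorem A known to me is Eliaš's own. It builds integers $n_k$, radii $\varepsilon_k$ and finite sets $A_k\subseteq P$ by a simultaneous recursion. At each stage it selects points of $P$ that are linearly independent over $\mathbb Q$ and applies the multidimensional Kronecker theorem to them.

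### What is new

The main contribution is the proof of Theorem A in Section 2. It replaces Kronecker's theorem by one observation: *a set with bounded gaps, multiplied by a small nonzero number, has small gaps.* It is simpler in three ways.

1. It uses no approximation or equidistribution theorem, and no measure, category or pigeonhole argument.
2. It does not select independent points. Any sufficiently close pair of distinct points will do. The key lemma holds even for $P=\mathbb Q$, where no two points are independent.
3. The recursion that defines $D$ carries only the integer $n_k$. The tolerances are explicit, and no finite sets pass from one stage to the next.

Sections 3–5 are not needed for Theorem A. They deal with the other results announced in [4]. Section 3 shows that the same proof gives the local form of the theorem, and that $D$ can be taken perfect. Section 4 proves the following.

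**Theorem B.** *Let $X\subseteq\mathbb R$. If $X+D$ is meager for every closed Dirichlet set $D$, then $X$ is perfectly meager in the transitive sense.*

This contains the results on permitted sets in [4, Corollary 3.7 and Theorem 5.3]. The latter is deduced there from [4, Theorem 4.1], which asserts that every proper analytic subgroup $G$ of $\mathbb R$ lies in an $F_\sigma$ set $F$ with $F+G$ meager and null. Section 5 shows that this assertion is false.

**Theorem C.** *There is a proper Borel subgroup $G$ of $\mathbb R$ such that $F+G=\mathbb R$ for every $F_\sigma$ set $F\supseteq G$.*

### Sources of the ideas

The plan of correcting a point of $P$ step by step, using finitely many base points and targets at each step, is Eliaš's. Lemma 1 is a local form of Glasner's lemma that every infinite subset of the circle has an $\varepsilon$-dense integer dilate [7]; see also [1]. Multiplying a small difference by a set with small gaps is familiar from proofs of Furstenberg's $\times2,\times3$ theorem, such as [2]. Iterating that step is a variant of the classical nested-interval argument for lacunary sequences. None of these results is used in the proof.

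## 2. Proof of Theorem A

A set $S\subseteq\mathbb Z$ is *syndetic* if, for some $L\ge1$, it meets every closed real interval of length $L$.

**Lemma 1.** *Let $P\subseteq\mathbb R$ have no isolated points, let $K\subseteq P$ be bounded, and let $\varepsilon>0$. There are arbitrarily large integers $n$ such that for all $p\in K$ and $y\in\mathbb R$, some $q\in P$ satisfies*
$$|q-p|\le\varepsilon\qquad\text{and}\qquad\|n(y-q)\|\le\varepsilon .$$

*Proof.* Put $\eta=\varepsilon/2$. Say that an integer $n$ *serves* a pair $(a,b)\in P\times\mathbb R$ if some $q\in P$ satisfies
$$|q-a|\le\eta\qquad\text{and}\qquad\|n(q-a)-b\|\le\eta .$$

We claim that *in any syndetic set $S$, the integers serving a given pair $(a,b)$ form a syndetic set.* Let $L$ be as in the definition. Since $a$ is not isolated, there is $q=a+\delta\in P$ with $0<|\delta|\le\eta/L$. Then $\delta S$ meets every closed interval of length $\eta$. So $S$ meets each of the equally spaced intervals $\delta^{-1}[b+j,\,b+j+\eta]$, $j\in\mathbb Z$. Every integer in these intervals serves $(a,b)$, which proves the claim.

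Choose finite sets $A\subseteq K$ and $B\subseteq[0,1]$ that come within $\eta$ of every point of $K$ and of $[0,1]$, respectively. Start with $S=\mathbb Z$ and apply the claim once for each pair in $A\times B$. This leaves a syndetic set of integers $n$, each of which serves all these pairs.

Given such an $n$, and given $p$ and $y$, choose $a\in A$ and then $b\in B$ with
$$|p-a|\le\eta\qquad\text{and}\qquad\|n(y-a)-b\|\le\eta .$$
By the triangle inequality, any $q$ witnessing that $n$ serves $(a,b)$ is as required. ∎

*Proof of Theorem A.* Translating $P$, assume $0\in P$. Put $n_0=1$. For $k\ge1$, take $n_k>n_{k-1}$ from Lemma 1, applied with $K=P\cap[-k,k]$ and
$$\varepsilon=\varepsilon_k:=\frac{4^{-k}}{2n_{k-1}} .$$

Let $y\in\mathbb R$. Starting from $p_0=0$, choose successively $p_k\in P$ with
$$|p_k-p_{k-1}|\le\varepsilon_k\qquad\text{and}\qquad\|n_k(y-p_k)\|\le\varepsilon_k .$$
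This is possible because each step is shorter than $1$, so $p_{k-1}\in[-k,k]$. Since $P$ is closed, the $p_k$ converge to some $p\in P$, and
$$|p-p_k|\le\sum_{j>k}\varepsilon_j\le\frac{4^{-k}}{2n_k}.$$
Therefore
$$\|n_k(y-p)\|\le\varepsilon_k+n_k|p-p_k|\le4^{-k}\qquad(k\ge1).\tag{1}$$
So $y-p$ belongs to the Dirichlet set $\{x:\|n_kx\|\le2^{-k}\text{ for all }k\}$, which does not depend on $y$. ∎

This set is invariant under integer translations. The theorem for $\mathbb R/\mathbb Z$ therefore follows by lifting $P$ to $\mathbb R$.

## 3. The local form

Keep $P\ni0$ and $(n_k)$ as above. We may equally start the recursion from $p_m=a$, for any $a\in P$ and any integer $m\ge|a|$. The same estimates then give, for every $y\in\mathbb R$, a point $p\in P$ with
$$|p-a|\le\frac{4^{-m}}{n_m}\qquad\text{and}\qquad\|n_k(y-p)\|\le4^{-k}\quad(k>m).\tag{2}$$
In particular, for every $y$, the points $p\in P$ with $\|n_k(y-p)\|\le 2^{-k}$ for all large $k$ are dense in $P$. Thus (1) and (2) contain both parts of [4, Lemma 2.3].

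They also give something stronger. A *portion* of a set is a nonempty relatively open subset.

**Proposition 2.** *For every perfect set $P$ there is a closed Dirichlet set $D$ such that $P+D=\mathbb R$, and $U+V$ has nonempty interior for every portion $U$ of $P$ and every portion $V$ of $D$.*

*Proof.* Again we may assume $0\in P$. Let
$$D_0=\bigl\{x:\ 2^k\|n_kx\|<1\text{ for all }k\ge1,\ \text{ and }\ 2^k\|n_kx\|\to0\bigr\},$$
and let $D$ be its closure. Then $D$ is a Dirichlet set, and $P+D_0=\mathbb R$ by (1).

Given $U$ and $V$, pick $a\in U$ and $d\in V\cap D_0$. Then $\theta:=\sup_{k\ge1}2^k\|n_kd\|<1$. Take $m\ge|a|$ so large that, with $r=4^{-m}/n_m$,
$$\theta+2^{1-m}<1,\qquad P\cap[a-r,a+r]\subseteq U,\qquad D\cap[d-2r,d+2r]\subseteq V .$$

Suppose $|y-(a+d)|\le r$. Take $p$ from (2) and put $x=y-p$. Then $p\in U$ and $|x-d|\le2r$. For $1\le k\le m$,
$$2^k\|n_kx\|\le\theta+2^mn_m\cdot2r=\theta+2^{1-m}<1 .$$
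For $k>m$, (2) gives $2^k\|n_kx\|\le2^{-k}$. Hence $x\in D_0$, so $x\in V$ and $y\in U+V$. ∎

If $P$ is nowhere dense, then $D$ is perfect. Indeed, an isolated point $d$ would give a portion $\{d\}$ for which $P+\{d\}$ has empty interior. Every perfect set contains a nowhere dense perfect set, so **the set $D$ in Theorem A can be taken perfect**.

A closed Dirichlet set is null, since it has measure at most $2^{1-k}$ in each unit interval, for every $k$. We thus recover the Erdős–Kunen–Mauldin theorem in its original form.

## 4. Permitted sets

A set $X\subseteq\mathbb R$ is *perfectly meager in the transitive sense* if for every perfect set $P$ there is an $F_\sigma$ set $F\supseteq X$ such that $(F+y)\cap P$ is meager in $P$ for all $y\in\mathbb R$. Nowik, Scheepers and Weiss [11] proved that strongly meager sets have this property. The Baire category device in the next proof is standard in the study of additive sets; compare [12].

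*Proof of Theorem B.* Let $P$ be perfect and take $D$ from Proposition 2. Cover $X+D$ by closed nowhere dense sets $M_1,M_2,\dots$. Let $V_1,V_2,\dots$ be portions of $D$ forming a base for its topology. The sets
$$F_{ij}=\{x:\ x+V_j\subseteq M_i\}=\bigcap_{v\in V_j}(M_i-v)$$
are closed.

If $x\in X$, the closed sets $M_i-x$ cover $D$. By Baire's theorem one of them contains some $V_j$. Hence $F=\bigcup_{i,j}F_{ij}$ contains $X$.

If $F_{ij}+y$ contained a portion $U$ of $P$, then $U+V_j\subseteq M_i+y$ would be nowhere dense, contrary to Proposition 2. So each closed set $(F_{ij}+y)\cap P$ is nowhere dense in $P$, and $(F+y)\cap P$ is meager in $P$. ∎

A set $X$ is *permitted* for a family $\mathcal F$ if $X+E\in\mathcal F$ for every $E\in\mathcal F$. The following is immediate.

**Corollary 3.** *Let $\mathcal F$ be a family of meager subsets of $\mathbb R$ that contains all Dirichlet sets. Then every set permitted for $\mathcal F$ is perfectly meager in the transitive sense.*

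The families of pseudo-Dirichlet sets, N-sets and Arbault sets are classically known to satisfy this hypothesis. This gives [4, Corollary 3.7], and in particular the nonexistence of perfect permitted sets.

Every proper analytic subgroup of $\mathbb R$ is meager. Indeed, analytic sets have the Baire property, and if $E$ is nonmeager with the Baire property, then $E-E$ is a neighbourhood of $0$ [8, Theorems 21.6 and 9.9]. So Corollary 3 applies to every hereditary family that is generated by proper analytic subgroups and contains the Dirichlet sets. This is [4, Theorem 5.3].

## 5. Proof of Theorem C

We transfer to factorial expansions the standard argument that the ideal $\mathrm{Fin}\times\mathrm{Fin}$ cannot be separated from its dual filter by an $F_\sigma$ set (see [3]).

Every $x\in[0,1]$ has an expansion $x=\sum_{k\ge2}d_k/k!$ with integer digits $0\le d_k<k$. Since $\sum_{j>k}(j-1)/j!=1/k!$, any such expansion satisfies
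$$\bigl\|(k-1)!\,x-d_k/k\bigr\|\le1/k .\tag{3}$$

Partition $\{2,3,\dots\}$ into infinite sets $C_1,C_2,\dots$, and put
$$G=\Bigl\{x\in\mathbb R:\ \lim_{k\to\infty,\ k\in C_i}\|(k-1)!\,x\|=0\ \text{ for all but finitely many }i\Bigr\}.$$
This is a Borel subgroup of $\mathbb R$ containing $\mathbb Q$. It is proper, because by (3) the number with digits $d_k=\lfloor k/2\rfloor$ has $\|(k-1)!\,x\|\to1/2$.

Let $Y_i$ be the countable discrete space of digit sequences $(d_k)_{k\in C_i}$ with only finitely many nonzero terms. The product $Y=\prod_iY_i$ is completely metrizable. The map $\varphi(d)=\sum_kd_k/k!$ is continuous on $Y$, and $\varphi(Y)\subseteq G$ by (3).

Now let $F=\bigcup_mF_m\supseteq G$, with each $F_m$ closed. By Baire's theorem, some $\varphi^{-1}(F_m)$ contains a nonempty basic open subset of $Y$. We may take this subset to be defined by fixing all digits on $C=C_1\cup\dots\cup C_r$, for some $r$. Only finitely many of the fixed digits are nonzero, so their contribution $c$ to the sum is rational.

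Thus $c+u\in F_m$ whenever $u$ has finitely many nonzero digits, all at positions outside $C$. Since $F_m$ is closed, $c+u\in F_m$ for every $u$ whose digits vanish on $C$.

Split the expansion of any $y\in[0,1]$ as $y=u+v$, where the digits of $u$ vanish on $C$ and those of $v$ vanish off $C$. Then $v\in G$ by (3), and
$$y=(c+u)+(v-c)\in F+G .$$
Since $\mathbb Z\subseteq G$, it follows that $F+G=\mathbb R$. ∎

**Remark.** Theorem C refutes Theorem 4.1 and Corollary 4.6 of [4]. The gap in the proof there is in the Banach–Mazur game: the second player's interval $I_{2k}$ need not lie inside the preceding interval $I_{2k-1}$. Laczkovich's theorem [9], that every proper analytic subgroup of $\mathbb R$ lies in an $F_\sigma$ null set, is unaffected. By Corollary 3, the conclusions of [4] about permitted sets also remain true.
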